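\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{geometry}
\usepackage[all]{xy}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{A Short Proof of Sheaf Quantization for Lagrangian Cobordisms}
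\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an embedded exact Lagrangian cobordism in the symplectization of $J^1(M)$. A theorem of Wenyuan Li says that a sheaf microsupported on the Legendrian lift of $L$ amounts to a sheaf microsupported on the negative end, together with an extension of its microlocalization to a local system on $L$. We give a short proof. The statement is a retract of an extension property for sheaves on two copies of the Legendrian, and that property follows from the dilation symmetry of the ends and from invariance under contact isotopies. The proof needs no metrics or tubular neighbourhoods, and it does not use any earlier doubling or quantization theorem for Lagrangians.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context of sheaf quantization}
The purpose of this paper is to give a short proof of the conditional sheaf quantization theorem of Li \cite{Li2} for Lagrangian cobordisms between Legendrians in 1-jet bundles.

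Sheaf quantization asks for sheaves with a prescribed singular support and a prescribed microlocalization along it. For compact exact Lagrangians in cotangent bundles, the problem was solved within sheaf theory by Guillermou \cite{Gui,GuiBook}. Jin--Treumann \cite{JT} allowed positive conical ends, and Nadler--Shende \cite{NS} treated Weinstein manifolds and a class of singular Lagrangians. More recent developments can be found in \cite{LNS,AIKL}.

A negative end changes the problem. The cylinder over a stabilized Legendrian is embedded and exact, but none of its nonzero local systems comes from a sheaf. Li proved that the whole obstruction sits at the negative end. He used this to describe his cobordism functor \cite{Li1} as a correspondence, and the result has since been applied to Lagrangian concordances by Casals \cite{Cas}.

\subsection{Conditional quantization of cobordisms}
Fix a commutative ring $\Bbbk$. For a closed subset $Z$ of the cosphere bundle $T^{*,\infty}N$, let $Sh_Z(N)$ be the dg derived category of sheaves of $\Bbbk$-modules $F$ with $SS^\infty(F)\subset Z$. A subscript $0$ means that the stalks vanish near $-\infty$ in the $\bR$-factor. Superscripts $c$ and $b$ denote compact and proper objects. The following statement is \cite[Theorems 1.2 and 3.1]{Li2}.

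\begin{theorem}[Li]\label{thm:main}
Let $L\subset J^1(M)\times\bR_{>0}$ be an embedded exact Lagrangian cobordism between closed Legendrians, from $\Lambda_-$ to $\Lambda_+$, with compatible Maslov data. Let $\tL\subset J^1(M\times\bR_{>0})$ be its Legendrian lift. Then restriction to a slice in the negative end and microlocalization define an equivalence
$$(i_-^{-1},m_{\tL}):\ Sh_{\tL}(M\times\bR\times\bR_{>0})_0\xrightarrow{\ \sim\ }Sh_{\Lambda_-}(M\times\bR)_0\times_{Loc(\Lambda_-)}Loc(L).$$
Its inverse $\Psi_L$ and the left adjoint $\Psi_L^*$ of $\Psi_L$ restrict to equivalences
\begin{align*}
\Psi_L&:\ Sh^b_{\Lambda_-}(M\times\bR)_0\times_{Loc^b(\Lambda_-)}Loc^b(L)\xrightarrow{\ \sim\ }Sh^b_{\tL}(M\times\bR\times\bR_{>0})_0,\\
\Psi_L^*&:\ Sh^c_{\tL}(M\times\bR\times\bR_{>0})_0\xrightarrow{\ \sim\ }Sh^c_{\Lambda_-}(M\times\bR)_0\otimes_{Loc^c(\Lambda_-)}Loc^c(L).
\end{align*}
\end{theorem}

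\begin{remark}
Restriction need not preserve compact objects, so these are glued by a pushout along the left adjoints. We write $\otimes$ for this pushout, as in \cite[Theorem 1.1]{Li2}. The Maslov data serve only to identify microsheaves with local systems. We prove the equivalence for microsheaves in Theorem \ref{thm:general}, which requires neither Maslov data nor smoothness of $\tL$. The comparison with the functor of \cite{Li1} and the applications in \cite{Li2} are not revisited here.
\end{remark}

\subsection{Doubling, dilation and retraction}
Let $T_u$ be the Reeb flow. We keep Guillermou's strategy \cite{Gui}, which is to realize a microsheaf on $\tL\cup T_u\tL$ for small $u$ and then let $u$ grow. We also keep Li's idea of using the given sheaf to form the double over the negative end.

To carry this out, \cite{Li2} constructs tubular neighbourhoods of positive radius for two different complete adapted metrics. It then extends the doubling functor of Kuo--Li \cite{KL}, with its full faithfulness and its adjunction, to noncompact Legendrians. Finally it proves the same two properties at the negative end by computing morphisms between Reeb translates. Three observations replace these steps.

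\begin{enumerate}
\item Locally on the base, microsheaves are sheaves modulo locally constant sheaves (Proposition \ref{prop:local}). Doubling kills locally constant sheaves, so it descends to microsheaves by a universal property.
\item Over each end, the family $\tL\cup T_u\tL$ is invariant under a dilation which also rescales $u$. This gives an explicit contact isotopy separating the two copies (Lemma \ref{lem:movie}). It also shows that a doubled sheaf is determined, without any constraint, by its restriction to the negative end and its germ at $u=0$ over a compact part of the cobordism (Proposition \ref{prop:extend}).
\item Doubling is undone by keeping only the first copy (Proposition \ref{prop:retract}). Hence the functor in Theorem \ref{thm:main} is a retract of the equivalence in (2). Full faithfulness and essential surjectivity follow at once, and we never need to know that doubling is fully faithful.
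\end{enumerate}

Beyond the basic properties of singular supports, the proof of Theorem \ref{thm:general} quotes two results of microlocal sheaf theory. They are the refined cut-off lemma of Kashiwara--Schapira \cite{KS} and the isotopy theorem of Guillermou--Kashiwara--Schapira \cite{GKS}. Both are also used in \cite{Li2}.

Observation (1) has close precedents. Local representatives of microsheaves on a Legendrian are obtained from the cut-off lemma in \cite{Gui}, \cite[Section 7.1]{NS} and \cite[Section 4]{KL}. Cut-offs along nonconvex cones go back to D'Agnolo \cite{DA}, and morphisms in the bounded derived category localized along a closed cone in one cotangent fibre were computed by Waschkies \cite[Section 3.4]{Was}. We include a direct proof which needs no general position.

\section{Geometric Preliminary of Conical Cobordisms}

This section isolates the three properties of $\tL$ that we use and constructs the separating isotopy. We write $\pi:T^{*,\infty}N\to N$ for the projection. For a submersion $p:P\to N$ and $Z\subset T^{*,\infty}N$, we write $p^*Z\subset T^{*,\infty}P$ for the set of pullbacks of covectors in $Z$.

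\subsection{Lagrangian cobordisms and their Legendrian lifts}
The manifold $M$ need not be compact. View $(x,\xi,t)\in J^1(M)$ as the covector $\xi\,dx+dt$ on $M\times\bR$. Put
$$X=M\times\bR_z\times\bR_{>0,s},$$
with covectors $\xi\,dx+\tau\,dz+\sigma\,ds$, so that $J^1(M\times\bR_{>0})=\{\tau>0\}\subset T^{*,\infty}X$. Let $T_u$ denote the translation $z\mapsto z+u$ of $X$, and also its lift to covectors.

\begin{definition}\label{def:cob}
Let $\Lambda_\pm\subset J^1(M)$ be compact subsets. A subset $\tL\subset\{\tau>0\}$ is a \emph{conical cobordism without Reeb chords} from $\Lambda_-$ to $\Lambda_+$ if the following hold.
\begin{enumerate}
\item[(L1)] The function $s:\tL\to\bR_{>0}$ is proper.
\item[(L2)] There are $0<s_-<s_+$ and $w_\pm\in\bR$ such that $\tL$ equals $c_-^*\Lambda_-$ over $\{s<s_-\}$ and $c_+^*\Lambda_+$ over $\{s>s_+\}$, where
$$c_\pm(x,z,s)=\big(x,(z-w_\pm)/s\big).$$
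\item[(L3)] $\tL\cap T_u\tL=\varnothing$ for all $u>0$.
\end{enumerate}
\end{definition}

An exact Lagrangian cobordism $L$ is compact over $[s_-,s_+]$ and cylindrical elsewhere, and $s(dt+\xi\,dx)|_L=df$ for a function $f$ which equals a constant $-w_\pm$ on each end. Its Legendrian lift consists of the covectors
$$s\xi\,dx+dz-t\,ds\quad\text{at}\quad(x,\,st-f,\,s),\qquad (x,\xi,t;s)\in L.$$
It satisfies (L1) and (L2) by inspection, and (L3) because $L$ is embedded.

\subsection{Movie of the double copies}
Let $h_u$, for $u$ in an open interval $J$, be a smooth family of functions on $T^*N\setminus N$ which are homogeneous of degree one. If the Hamiltonian flow $\varphi_u$ exists for all $u\in J$, we call it a \emph{contact isotopy}. The \emph{movie} of a closed set $Z\subset T^{*,\infty}N$ is then
$$\{\alpha-h_u(\alpha)\,du\mid u\in J,\ \alpha\in\varphi_u(Z)\}\subset T^{*,\infty}(N\times J).$$

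Put $Y=X\times\bR_{>0,u}$, and define $p_0,p_1:Y\to X$ by $p_0(q,u)=q$ and $p_1(q,u)=T_{-u}q$. Set
$$D=p_0^*\tL\ \sqcup\ p_1^*\tL\ \subset\ T^{*,\infty}Y.$$
The two closed sets are disjoint, since the coefficient of $du$ is $0$ on the first and $-\tau<0$ on the second.

\begin{lemma}\label{lem:movie}
The set $D$ is the movie of $\tL\cup T_1\tL$ under a contact isotopy $(\varphi_u)_{u>0}$ of $T^{*,\infty}X$ with $\varphi_1=\mathrm{id}$.
\end{lemma}
\begin{proof}
Choose a smooth function $\rho(s)$ with compact support in $\bR_{>0}$ which equals $1$ near $[s_-,s_+]$. Consider the vector field
$$\zeta=(1-\rho(s))\big(s\partial_s+(z-w_\pm)\partial_z\big)$$
on the two ends, extended by zero to $X$. It is complete and tangent to the fibres of $c_\pm$. By (L2), its Hamiltonian $g(\alpha)=\langle\alpha,\zeta\rangle$ vanishes on $\tL$, and the flow of $g$ preserves $\tL$. Note that $g\circ T_u=g+u(1-\rho)\tau$.

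The set $\{(\alpha,u)\mid\alpha\in T_u\tL,\ s(\alpha)\in\operatorname{supp}\rho\}$ is proper over $\bR_{>0,u}$ by (L1). It is disjoint from the closed set $\tL\times\bR_{>0}$ by (L3). Choose a smooth function $\psi_u(\alpha)$ on $T^{*,\infty}X\times\bR_{>0}$ which equals $1$ near this set, and whose support still has these two properties. Put
$$h_u=g/u+\rho\,\psi_u\,\tau.$$
Locally uniformly in $u$, the second term has compact support in $T^{*,\infty}X$. The first term has a complete flow, so the flow $\varphi_u$ of $h_u$ exists for all $u>0$. Near $\tL\times\bR_{>0}$ we have
$$h_u=g/u=h_u\circ T_u-\tau.$$
The left side generates $\varphi_u$ and the right side generates $T_{-u}\varphi_uT_1$. So both isotopies agree on $\tL$ with the flow of $g/u$, which gives $\varphi_u(\tL)=\tL$ and $\varphi_u(T_1\tL)=T_u\tL$. The same identities show that $h_u=0$ on $\tL$ and $h_u=\tau$ on $T_u\tL$. Hence the movie is $D$.
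\end{proof}

\section{Sheaf Quantization of Conical Cobordisms}

We prove the following form of the theorem, in which $\mu Sh$ is the Kashiwara--Schapira stack recalled in Section \ref{sec:local}. Theorem \ref{thm:main} is deduced from it in Section \ref{sec:small}.

\begin{theorem}\label{thm:general}
Let $\tL$ be a conical cobordism without Reeb chords from $\Lambda_-$ to $\Lambda_+$. Let $i_-:M\times\bR\to X$ be the slice $i_-(x,t)=(x,at+w_-,a)$, where $0<a<s_-$. Then
$$(i_-^{-1},m_{\tL}):\ Sh_{\tL}(X)_0\longrightarrow Sh_{\Lambda_-}(M\times\bR)_0\times_{\mu Sh_{\Lambda_-}(\Lambda_-)}\mu Sh_{\tL}(\tL)$$
is an equivalence.
\end{theorem}

\subsection{Preliminary on sheaves and sheaves of categories}
We regard dg categories as stable $\infty$-categories. As in \cite{Li2,NS}, complexes are unbounded. See \cite{RS}, \cite[Section 2]{JT} and \cite{GuiBook} for microlocal sheaf theory in this setting, and \cite[Section 7.1]{NS} for the second of the two results below.

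\begin{theorem}[{\cite[Proposition 3.12]{GKS}}]\label{thm:GKS}
Let $Z'\subset T^{*,\infty}(N\times J)$ be the movie of a closed set $Z$ under a contact isotopy $\varphi$, not necessarily of compact support. For every $u\in J$, restriction to $N\times\{u\}$ is an equivalence $Sh_{Z'}(N\times J)\simeq Sh_{\varphi_u(Z)}(N)$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 6.1.4]{KS}}]\label{thm:cutoff}
Let $S=\pi^{-1}(x)$ be a fibre of $T^{*,\infty}N$, and write $|F|=SS^\infty(F)\cap S$ for $F\in Sh(N)$. Let $B\subset S$ be an open ball small enough that the cone over $\overline B$ is convex and contains no line. For every open $W\subset S$ containing $|F|\cap\overline B$, there is an exact triangle $F'\to F\to F''$ with $|F'|\subset W$ and $|F''|\cap B=\varnothing$.
\end{theorem}

Sheaves of categories take values in stable categories and exact functors, in a larger universe. Filtered colimits commute with finite limits there. We use the following standard facts, which reduce to the case of sheaves of spaces.

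\begin{enumerate}
\item[(S1)] On a locally compact Hausdorff space, the sections of a sheaf over a compact set are the colimit of its sections over the neighbourhoods of that set. This identifies sheaves with the contravariant functors $\cQ$ on compact subsets such that $\cQ(\varnothing)=0$, $\cQ(K)$ is the colimit of $\cQ$ over the compact neighbourhoods of $K$, and
\begin{equation}\label{eq:MV}
\cQ(K_1\cup K_2)\xrightarrow{\ \sim\ }\cQ(K_1)\times_{\cQ(K_1\cap K_2)}\cQ(K_2).
\end{equation}
See \cite[Section 7.3.1 and Theorem 7.3.4.9]{HTT}.
\item[(S2)] On a manifold, equivalences of sheaves are detected on stalks \cite[Section 7.2]{HTT}.
\item[(S3)] For the projection $p:N\times\bR\to N$, the unit $\cA\to p_*p^{-1}\cA$ is an equivalence for every sheaf $\cA$ \cite[Section A.2]{HA}.
\end{enumerate}

\subsection{Kashiwara--Schapira stack over the base}\label{sec:local}
For a closed set $Z\subset T^{*,\infty}N$, the stack $\mu Sh_Z$ is the sheafification of the presheaf of Verdier quotients
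$$\mu Sh_Z^{\mathrm{pre}}(\Omega)=Sh_{Z\cup\Omega^c}(N)/Sh_{\Omega^c}(N),\qquad\Omega\subset T^{*,\infty}N\text{ open}.$$
We omit $Z$ when it is all of $T^{*,\infty}N$. Write $\mu_Z=\pi_*\mu Sh_Z$. Microlocalization is a morphism $m:Sh_Z\to\mu_Z$ of sheaves of categories on $N$.

\begin{proposition}\label{prop:local}
The morphism $m$ exhibits $\mu_Z$ as the sheafification of $V\mapsto Sh_Z(V)/Loc(V)$. Consequently, a morphism from $Sh_Z$ to a sheaf of categories on $N$ which kills the locally constant sheaves factors uniquely through $m$.
\end{proposition}

Fix $x\in N$, and keep the notation $S$ and $|F|$ of Theorem \ref{thm:cutoff}. For an open set $U\subset S$, let $\cN(U)\subset Sh(N)$ be the thick subcategory of all $F$ with $|F|\subset U$.

\begin{lemma}\label{lem:split}
Let $U_1,U_2\subset S$ be open.
\begin{enumerate}
\item Every $F\in\cN(U_1\cup U_2)$ fits in an exact triangle $F_1\to F\to F_2$ with $F_i\in\cN(U_i)$.
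\item In $Sh(N)/\cN(U_1\cap U_2)$, the images of $\cN(U_1)$ and $\cN(U_2)$ are mutually orthogonal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Cover the compact set $|F|\setminus U_2$ by small balls $B_1,\dots,B_k$ with $\overline B_j\subset U_1$, and induct on $k$. If $k=0$, take $F_1=0$. Otherwise apply Theorem \ref{thm:cutoff} to $B_k$ and $W=U_1\cap(U_2\cup B_1\cup\dots\cup B_k)$. This gives $F'\to F\to F''$ with
$$|F'|\subset U_1,\qquad|F''|\subset(|F|\cup W)\setminus B_k\subset U_2\cup B_1\cup\dots\cup B_{k-1}.$$
By induction there is a morphism $F''\to F_2$ with $F_2\in\cN(U_2)$ and with fibre in $\cN(U_1)$. The fibre of the composite $F\to F_2$ then also lies in $\cN(U_1)$.

(2) Let $A\in\cN(U_1)$ and $B\in\cN(U_2)$. A morphism from $A$ to $B$ in the quotient is a roof whose apex is again in $\cN(U_1)$. So it suffices to show that any morphism $f:A\to B$ of sheaves vanishes in the quotient. Apply (1) to $C=\Cone(f)$ to get $C_1\to C\to C_2$, and let $e$ be the composite $B\to C\to C_2$. The cone of $e$ lies in $\cN(U_2)$, because $B$ and $C_2$ do. It lies in $\cN(U_1)$, because it is an extension of $C_1[1]$ by $A[1]$. Thus $e$ is invertible in the quotient, and $ef=0$ gives $f=0$ there. The roles of $U_1$ and $U_2$ are symmetric.
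\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We have $Sh_Z(V)/Loc(V)=\mu Sh_Z^{\mathrm{pre}}(\pi^{-1}V)$, and by (S2) we must compare stalks at $x$. On both sides, $Z$ only selects the full subcategory of objects whose singular support near $S$ lies in $Z$. So we may take $Z=T^{*,\infty}N$. For a compact set $K\subset S$, consider
\begin{equation}\label{eq:compare}
\cQ(K):=Sh(N)/\cN(S\setminus K)=\colim_{\Omega\supset K}\mu Sh^{\mathrm{pre}}(\Omega)\longrightarrow\colim_{\Omega\supset K}\mu Sh(\Omega).
\end{equation}
This is an equivalence when $K$ is a point, since sheafification preserves stalks. For $K=S$ it is the map of stalks in question. By (S1) and (S2) on $S$, it is enough to show that $\cQ$ satisfies the three conditions of (S1). The first is clear, and the second holds because singular supports are closed.

To prove \eqref{eq:MV}, put $U_i=S\setminus K_i$, and let $\cN_i$ be the image of $\cN(U_i)$ in $\cQ=\cQ(K_1\cup K_2)$. By Lemma \ref{lem:split}, the image of $\cN(U_1\cup U_2)$ is the orthogonal sum $\cN_1\oplus\cN_2$. So the functor \eqref{eq:MV} is
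$$\cQ\longrightarrow\cQ/\cN_1\times_{\cQ/(\cN_1\oplus\cN_2)}\cQ/\cN_2.$$
For any stable subcategory $\cN\subset\cQ$, the fibre of $Hom_\cQ(F,G)\to Hom_{\cQ/\cN}(F,G)$ is the filtered colimit of $Hom_\cQ(F,A)$ over all $A\to G$ with $A\in\cN$ \cite[Theorem I.3.3]{NiS}. By orthogonality, the index category for $\cN_1\oplus\cN_2$ is the product of those for $\cN_1$ and $\cN_2$. Hence the fibre for $\cN_1\oplus\cN_2$ is the direct sum of the other two fibres. This is full faithfulness.

An object of the target is a pair $F_1,F_2$ with an isomorphism modulo $\cN_1\oplus\cN_2$. Represent the isomorphism by a roof $F_1\leftarrow G\to F_2$. Then
$$F_1=\Cone(A_1\oplus A_2\to G),\qquad F_2=\Cone(B_1\oplus B_2\to G)$$
with $A_i,B_i\in\cN_i$. For $i=1,2$, the object $F=\Cone(B_1\oplus A_2\to G)$ is isomorphic to $F_i$ modulo $\cN_i$, compatibly with the maps from $G$. So $F$ lifts the given object.
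\end{proof}

Call $p:P\to N$ an \emph{interval bundle} if $P$ is diffeomorphic over $N$ to $N\times\bR$. Every open subset of $N\times\bR$ whose fibres are nonempty intervals is an example: choose a section by a partition of unity, and flow it by a complete positive vertical vector field.

\begin{corollary}\label{cor:interval}
Pullback along an interval bundle $p:P\to N$ gives equivalences $Sh_Z(N)\simeq Sh_{p^*Z}(P)$ and $\mu_Z(N)\simeq\mu_{p^*Z}(P)$. They commute with $m$ and with restrictions.
\end{corollary}
\begin{proof}
The first equivalence is Theorem \ref{thm:GKS} with $h=0$. By Proposition \ref{prop:local}, pullback descends uniquely to a morphism $p^{-1}\mu_Z\to\mu_{p^*Z}$. This is an equivalence on stalks, by the same proposition and the first equivalence, applied on product neighbourhoods to $Z$ and to $\varnothing$. Now use (S2) and (S3).
\end{proof}

\subsection{Doubling functor and its retraction}
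We return to the cobordism $\tL$. Let $\Sigma\subset Y$ be the closed set swept out by its front:
$$\Sigma=\{(q,u)\mid T_{-v}q\in\pi(\tL)\text{ for some }v\in[0,u]\}.$$
Let $\cE$ be the sheaf of categories on $Y$ whose sections are the sheaves $G$ with $SS^\infty(G)\subset D$ and $\operatorname{supp}G\subset\Sigma$. We call them \emph{doubled sheaves}. Their germs at $u=0$ form a sheaf of categories on $X$,
$$\cE_0=i^{-1}j_*\cE,\qquad X\times\{0\}\xrightarrow{\ i\ }X\times[0,\infty)\xleftarrow{\ j\ }Y.$$
For an open set $I\subset\bR_{>0}$, let $X_I\subset X$ and $Y_I\subset Y$ be the subsets where $s\in I$. Let $\gamma:\cE(Y_I)\to\cE_0(X_I)$ be the functor which takes the germ.

\begin{proposition}\label{prop:retract}
There is a commutative diagram, natural in $I$,
$$\xymatrix{
Sh_{\tL}(X_I)_0\ar[r]^-{d}\ar[d]_{m}&\cE(Y_I)\ar[r]^-{\ell}\ar[d]^{\gamma}&Sh_{\tL}(X_I)_0\ar[d]^{m}\\
\mu_{\tL}(X_I)\ar[r]^-{w}&\cE_0(X_I)\ar[r]^-{n}&\mu_{\tL}(X_I)
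}$$
in which $\ell d\simeq\mathrm{id}$ and $nw\simeq\mathrm{id}$.
\end{proposition}
\begin{proof}
\emph{The left square.} The functor $d$ is Guillermou's \cite{Gui}, a family version of Tamarkin's convolution \cite{Tam}. For an open set $V\subset X$, put
$$V^+=\{(q,u)\in Y\mid T_{-v}q\in V\text{ for all }v\in[0,u]\}.$$
Then $V^+\cup(V\times\{0\})$ is open in $X\times[0,\infty)$, and $X_I^+=Y_I$. Let $r:V^+\times[0,1]\to V^+$ be the projection, and let $e(q,u,\theta)=T_{-\theta u}q\in V$. For $F\in Sh_{\tL}(V)$, define $dF$ to be the fibre of the restriction to $\theta=1$,
$$r_*e^{-1}F\longrightarrow p_1^{-1}F.$$
By proper base change, $d$ commutes with shrinking $V$, and the stalk of $r_*e^{-1}F$ at $(q,u)$ is the complex of sections of $F$ over the vertical segment from $T_{-u}q$ to $q$. In particular, the stalk of $dF$ vanishes if $F$ is locally constant along this segment. So $dF$ is supported in $\Sigma$, and $d$ kills $Loc(V)$.

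Since $SS^\infty(F)\subset\{\tau>0\}$, vertical lines are noncharacteristic for $F$, and the restriction of $F$ to such a line has singular support in $\{\tau\ge0\}$ \cite[Proposition 5.4.13]{KS}. By the microlocal Morse lemma \cite[Corollary 5.4.19]{KS}, the sections over a compact vertical segment map isomorphically to the stalk at its upper endpoint. Thus restriction to $\theta=0$ is an isomorphism $r_*e^{-1}F\simeq p_0^{-1}F$, and we obtain a natural exact triangle on $V^+$
\begin{equation}\label{eq:triangle}
dF\longrightarrow p_0^{-1}F\longrightarrow p_1^{-1}F.
\end{equation}
It shows that $SS^\infty(dF)\subset D$, so $dF\in\cE(V^+)$. Taking germs gives a morphism of sheaves of categories $d_0:Sh_{\tL}\to\cE_0$ on $X$ which kills locally constant sheaves. By Proposition \ref{prop:local}, it factors as $d_0\simeq wm$ with $w:\mu_{\tL}\to\cE_0$. On $X_I$ we have $d_0=\gamma d$, which gives the left square.

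\emph{The functor $\ell$.} By (L1), there is a continuous function $\beta(s)$ such that $z>\beta(s)$ on $\pi(\tL)$, and hence on $\Sigma$. An object of $Sh_{\tL}(X_I)$ lies in $Sh_{\tL}(X_I)_0$ exactly when it vanishes on $\{z<\beta(s)\}$. Let
$$O=\{z-u<\beta(s)\}\subset Y$$
be the region below the second copy. The map $p_0:O\to X$ is an interval bundle, and $D=p_0^*\tL$ over $O$. By Corollary \ref{cor:interval}, the formula $G|_O\simeq p_0^{-1}\ell(G)$ defines a functor $\ell:\cE(Y_I)\to Sh_{\tL}(X_I)$. It lands in $Sh_{\tL}(X_I)_0$ because $G$ is supported in $\Sigma$. If $F\in Sh_{\tL}(X_I)_0$, then $p_1^{-1}F$ vanishes on $O$, so \eqref{eq:triangle} gives $\ell d\simeq\mathrm{id}$.

\emph{The right square.} Put $\mu'=\mu_{p_0^*\tL}$. Since $p_0^*\tL$ is open and closed in $D$, microlocalization along it is a morphism $m':\cE\to\mu'$ on $Y$. Consider the two restriction maps
$$(p_0|_O)_*(\mu'|_O)\longleftarrow p_{0*}\mu'\longrightarrow i^{-1}j_*\mu'.$$
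By Corollary \ref{cor:interval}, pullback identifies $\mu_{\tL}$ with all three sheaves, compatibly with these maps. For the third one, check this on stalks using the interval bundles $V\times(0,\epsilon)\to V$. Define
$$n=i^{-1}j_*m':\ \cE_0\longrightarrow i^{-1}j_*\mu'\simeq\mu_{\tL}.$$
Since $m'$ commutes with restriction, both $m\ell$ and $n\gamma$ are identified with $p_{0*}m'$. This gives the right square.

Finally, $m'$ kills the last term of \eqref{eq:triangle}, whose singular support lies in $p_1^*\tL$. Hence $nwm\simeq nd_0\simeq m$ as morphisms $Sh_{\tL}\to\mu_{\tL}$ on $X$. The uniqueness in Proposition \ref{prop:local} gives $nw\simeq\mathrm{id}$.
\end{proof}

\subsection{Extension of doubled sheaves}
The dilation symmetry now shows that doubled sheaves extend uniquely from the region shaded in Figure \ref{fig:region}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
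\fill[gray!25] (0,0) -- (7,0) -- (7,0.8) -- (2,0.8) -- (2,3) -- (0,3) -- cycle;
\draw[->] (0,0) -- (10.4,0) node[right] {$s$};
\draw[->] (0,0) -- (0,3.3) node[above] {$u$};
\draw[dashed] (0,0.8) -- (10,0.8);
\node[left] at (0,0.8) {$\epsilon$};
\foreach \y in {0.5,1.4,2.5} \draw (0,0) -- (2,\y);
\foreach \x in {0.6,1.4} \draw (0,0) -- (\x,3);
\draw (6,0.15) -- (10,0.25);
\draw (6,0.3) -- (10,0.5);
\draw (6,0.45) -- (10,0.75);
\draw (6,0.6) -- (8,0.8);
\foreach \x in {2,3,6,7} \draw (\x,0.06) -- (\x,-0.06);
\node at (2,-0.35) {$a$};
\node at (3,-0.38) {$s_-$};
\node at (6,-0.38) {$s_+$};
\node at (7,-0.33) {$b$};
\end{tikzpicture}
\caption{The region in Proposition \ref{prop:extend}. Over the two ends, doubled sheaves are constant along the dilation orbits, which project to the rays $u/s=\mathrm{const}$.}\label{fig:region}
\end{figure}

\begin{proposition}\label{prop:extend}
Let $0<a<s_-$, $b>s_+$ and $\epsilon>0$. Then restriction is an equivalence
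$$\cE(Y)\xrightarrow{\ \sim\ }\cE\big(\{s<a\}\cup\{s<b,\ u<\epsilon\}\big).$$
\end{proposition}
\begin{proof}
Put $R=\{s<b,\ u<\epsilon\}$. We show that both categories restrict by equivalences to $\cE(R)$.

By Lemma \ref{lem:movie} and Theorem \ref{thm:GKS}, both $Sh_D(Y)$ and $Sh_D(\{u<\epsilon\})$ restrict by equivalences to the slice $u=\epsilon/2$. So $Sh_D(Y)\simeq Sh_D(\{u<\epsilon\})$. An object of $Sh_D(Y)$ is locally constant on $Y\setminus\Sigma$, and this set is stable under decreasing $u$. Hence the support condition can be checked on $\{u<\epsilon\}$, and $\cE(Y)\simeq\cE(\{u<\epsilon\})$.

Over each end, (L2) shows that $D$ and $\Sigma$ are pulled back along
$$(x,z,s,u)\longmapsto\big(x,\ (z-w_\pm)/s,\ u/s\big).$$
Under this map, the sets $\{s>s_+,\ u<\epsilon\}$ and $\{s_+<s<b,\ u<\epsilon\}$ are both interval bundles over $M\times\bR\times(0,\epsilon/s_+)$. Likewise, $\{s<a\}$ and $\{s<a,\ u<\epsilon\}$ are both interval bundles over $M\times\bR\times(0,\infty)$. By Corollary \ref{cor:interval}, restriction $\cE(P)\to\cE(P\cap R)$ is therefore an equivalence for $P=\{s>s_+,\ u<\epsilon\}$ and for $P=\{s<a\}$. In both cases the sheaf property gives $\cE(P\cup R)\simeq\cE(R)$. In the first case $P\cup R=\{u<\epsilon\}$, and in the second it is the region in the statement.
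\end{proof}

\begin{remark}
The proof shows why only the negative end carries a condition. On the strip $\{u<\epsilon\}$, the rescaled Reeb time $u/s$ stays small over the positive end, but takes every positive value over the negative end. A double on the strip thus already contains all the Reeb translates of $\Lambda_-$.
\end{remark}

\subsection{The quantization equivalence}
It remains to put the last two propositions together.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $b>s_+$. To a morphism $\phi:\cA\to\cB$ of presheaves of categories on $\bR_{>0}$, associate the functor
$$\kappa_\phi:\ \cA(\bR_{>0})\longrightarrow\colim_{\epsilon\to0}\ \cA\big((0,a+\epsilon)\big)\times_{\cB((a-\epsilon,a+\epsilon))}\cB\big((a-\epsilon,b+\epsilon)\big).$$
This is functorial in $\phi$. Apply it to the columns of Proposition \ref{prop:retract}. Since $\ell d$ and $nw$ are equivalences, $\kappa_m$ is a retract of $\kappa_\gamma$.

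We claim that $\kappa_\gamma$ is an equivalence. The sheaf $j_*\cE$ is supported on the closure $\overline\Sigma\subset X\times[0,\infty)$, and $(s,u):\overline\Sigma\to\bR_{>0}\times[0,\infty)$ is proper by (L1). Let $K$ be $\{a\}$ or $[a,b]$, and let $K_\epsilon$ be its open $\epsilon$-neighbourhood. Then
$$\colim_{\epsilon\to0}\ \cE(\{s\in K_\epsilon,\ u<\epsilon\})\xrightarrow{\ \sim\ }\colim_{\epsilon\to0}\ \cE_0(X_{K_\epsilon}),$$
because by (S1) both sides are the sections of $j_*\cE$ over the compact set $\overline\Sigma\cap\{s\in K,\ u=0\}$. Filtered colimits commute with fibre products, and $\cE$ is a sheaf. So $\kappa_\gamma$ is the restriction functor
$$\cE(Y)\longrightarrow\colim_{\epsilon\to0}\ \cE\big(\{s<a+\epsilon\}\cup\{s<b+\epsilon,\ u<\epsilon\}\big),$$
which is an equivalence by Proposition \ref{prop:extend}. A retract of an equivalence is an equivalence, so $\kappa_m$ is one too.

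Finally we identify $\kappa_m$. For small $\epsilon$, Corollary \ref{cor:interval} applied to $c_-$ gives
$$Sh_{\tL}(X_{(0,a+\epsilon)})_0\simeq Sh_{\Lambda_-}(M\times\bR)_0,\qquad\mu_{\tL}(X_{(a-\epsilon,a+\epsilon)})\simeq\mu Sh_{\Lambda_-}(\Lambda_-).$$
The first equivalence is $i_-^{-1}$, since $i_-$ is a section of $c_-$. The same corollary for $c_-$ and $c_+$, together with the sheaf property, shows that restriction is an equivalence $\mu Sh_{\tL}(\tL)\simeq\mu_{\tL}(X_{(a-\epsilon,b+\epsilon)})$. These identifications commute with $m$ and with shrinking $\epsilon$. So the colimit defining $\kappa_m$ is constant, and $\kappa_m=(i_-^{-1},m_{\tL})$.
\end{proof}

\begin{remark}
The proof gives the formula $\Psi_L=\ell\circ\kappa_\gamma^{-1}\circ(d,w)$. One doubles the sheaf and the microsheaf, extends the result to all Reeb times, and keeps the lower copy.
\end{remark}

\subsection{Local systems, compact and proper objects}\label{sec:small}
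The rest of Theorem \ref{thm:main} is formal. It uses the two standard facts on which the formulation of that theorem rests.

First, Maslov data on a smooth Legendrian $\Lambda$ give an equivalence of sheaves of categories $\mu Sh_\Lambda\simeq Loc_\Lambda$ (\cite[Theorem 11.5]{Gui}, \cite{NS}). This is how microlocalization is regarded as taking values in local systems.

Second, for a closed Legendrian $\Lambda\subset J^1(M)$, the category $Sh_\Lambda(M\times\bR)_0$ is compactly generated, and $m_\Lambda$ preserves limits and colimits (\cite[Section 4]{GPS}, \cite[Remark 6.1]{NS}). These references assume that $\Lambda$ is subanalytic. Both properties are invariant under Legendrian isotopy, and a closed smooth Legendrian is isotopic to an analytic one \cite[Corollary 6.25]{CE}.

Recall that an object $F$ is \emph{proper} if $Hom(C,F)$ is perfect for every compact object $C$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
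The compatible Maslov data identify the target in Theorem \ref{thm:general} with
$$\cP=Sh_{\Lambda_-}(M\times\bR)_0\times_{Loc(\Lambda_-)}Loc(L).$$
This proves the first assertion. An equivalence preserves compact and proper objects, and its left adjoint is its inverse. So it remains to describe $\cP^c$ and $\cP^b$.

The three categories in the fibre product are compactly generated. The two functors preserve limits and colimits, so they have left adjoints which preserve compact objects. Passing to left adjoints turns the fibre product into a pushout of compactly generated categories \cite[Sections 5.5.3 and 5.5.7]{HTT}. Hence
$$\cP^c=Sh^c_{\Lambda_-}(M\times\bR)_0\otimes_{Loc^c(\Lambda_-)}Loc^c(L),$$
the pushout of small idempotent complete stable categories.

In particular, $\cP^c$ is generated as a thick subcategory by the images of compact objects under the left adjoints of the two projections. By adjunction, an object of $\cP$ is proper if and only if both of its projections are proper, and then so is its image in $Loc(\Lambda_-)$. Thus $\cP^b=Sh^b_{\Lambda_-}(M\times\bR)_0\times_{Loc^b(\Lambda_-)}Loc^b(L)$.
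\end{proof}

\end{document}
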